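\documentclass[aps,prd,preprint,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Normalization-independent sensitivity to the top-quark electromagnetic
dipole moments from spin correlations at the FCC-he}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Projections for the top-quark dipole couplings $\hat a_V$ and $\hat a_A$ at the
Future Circular Collider Hadron-Electron (FCC-he) have relied on event rates.
A rate is quadratic in $\hat a_A$, allows a second solution for $\hat a_V$, and
requires a known normalization. We remove these limitations by using the
$t\bar t$ spin correlations in $e^-p\to e^-t\bar tX$. From the tree-level
$\gamma g\to t\bar t$ amplitudes, exact in both couplings, we construct two
observables that vanish on average in the Standard Model at every $t\bar t$
mass. We prove lower bounds on their sensitivity that hold for any photon and
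gluon spectra. For semileptonic decays at $\sqrt s=10$ TeV with
$1000\ {\rm fb}^{-1}$, the parton-level statistical reach at $95\%$ C.L. is
$-0.017<\hat a_V<0.015$ and $|\hat a_A|<0.012$, with both couplings free.
The two intervals are about 17 and 10 times shorter than those quoted for
photon fusion with the same beams and efficiencies. A 60 GeV electron beam
already gives $|\hat a_A|<0.021$.
\end{abstract}

\pacs{14.65.Ha, 13.40.Em, 13.88.+e\\
Keywords: Top quark, dipole moments, spin correlations.}

\maketitle

\section{Introduction}

The FCC-he would bring a 50 TeV proton beam into collision with electrons.
Its baseline electron energy is 60 GeV \cite{FCC}, and energies of 250 and
500 GeV have also been considered \cite{Billur}. These choices give
$\sqrt s=3.46$, $7.07$ and $10$ TeV. The quasi-real photons radiated by the
electron probe the $t\bar t\gamma$ vertex without involving the $t\bar tZ$
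vertex. In the Standard Model (SM) the top-quark anomalous magnetic moment is
about $0.02$ \cite{SMmoment} and the electric dipole moment is negligible, so
a precision of order $10^{-2}$ is a natural goal.

Billur, K\"oksal, Guti\'errez-Rodr\'{\i}guez and Hern\'andez-Ru\'{\i}z
\cite{Billur} estimated the reach of the exclusive reaction
$e^-p\to e^-\gamma^*\gamma^*p\to e^-t\bar tp$. Their best $95\%$ C.L. result is
\begin{equation}
-0.4864<\hat a_V<0.0332,\qquad |\hat a_A|<0.1233 .
\label{old}
\end{equation}
Later studies of single-top production reached ${\cal O}(10^{-1})$ for both
couplings \cite{single1,single2}. Bouzas and Larios proposed the more abundant
process $\gamma g\to t\bar t$ \cite{BL13}, and then analyzed it with a detector
simulation and backgrounds \cite{BL22}. K\"oksal considered the same subprocess
at proton colliders \cite{Koksal}. All these projections use total
cross-sections. Table~\ref{tab:old} collects representative results.

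\begin{table}[!ht]
\caption{Earlier limits and the present projection. The limits on $C_{uB}^{33}$
listed in Ref.~\cite{BL22}, including those of CMS, are converted with
$\hat a_V=-0.508\,{\rm Re}\,C_{uB}^{33}$ and
$|\hat a_A|=0.508\,|{\rm Im}\,C_{uB}^{33}|$. The HE-LHC entry is the best one in
Ref.~\cite{Koksal}, for $15\ {\rm ab}^{-1}$ and no systematic error. The other
entries are at $95\%$ C.L.}
\label{tab:old}
\begin{center}
\begin{tabular}{lccc}
\hline\hline
Process & $\hat a_V$ & $|\hat a_A|$ & Reference\\
\hline
$pp\to t\bar t\gamma$, CMS data & $[-0.38,\,0.33]$ & $0.40$ & \cite{CMStta}\\
$\gamma g\to t\bar t$ rate, HE-LHC & $[-0.9959,\,0.0003]$ & $0.020$ & \cite{Koksal}\\
$\gamma\gamma\to t\bar t$ rate, FCC-he & $[-0.486,\,0.033]$ & $0.123$ & \cite{Billur}\\
$e^-p\to\bar t\nu_e\gamma X$ rate, FCC-he & $[-0.204,\,0.186]$ & $0.194$ & \cite{single2}\\
Tagged $\gamma g\to t\bar t$ rate, FCC-he & $[-0.33,\,0.23]$ & $0.63$ & \cite{BL22}\\
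\hline
$\gamma g\to t\bar t$ spins, FCC-he, 3.46 TeV & $[-0.028,\,0.025]$ & $0.021$ & this work\\
$\gamma g\to t\bar t$ spins, FCC-he, 10 TeV & $[-0.017,\,0.015]$ & $0.012$ & this work\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Our purpose is to show that the spin state of the pair improves the FCC-he
reach to ${\cal O}(10^{-2})$. We use the opening angle and a triple product of
two decay directions. Both are familiar from hadronic $t\bar t$ production,
where they probe CP violation and the gluonic dipole moments
\cite{BB,HNW,BS,CMSspin}. Dipole effects in $\gamma\gamma\to t\bar t$ were
studied for photon colliders in Ref.~\cite{Choi}, and the corresponding spin
density matrix is given in Ref.~\cite{Lamba}. The SM spin state in photon-gluon
fusion is discussed in Ref.~\cite{EIC}. What we add is the exact response of
the two observables to the photon dipoles in $\gamma g\to t\bar t$, a proof
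that this response is large for every incoming spectrum, and the resulting
FCC-he limits. The calculation is analytic. Like that of Ref.~\cite{Billur}, it
is at leading order, with constant efficiencies and no backgrounds.

Section II derives the amplitudes and the spin observables. Section III proves
the sensitivity bounds and evaluates them for the FCC-he. Section IV contains
the conclusions.

\section{Production of spin-correlated $t\bar t$ pairs via
$e^-p\to e^-t\bar tX$}

\subsection{The effective $t\bar t\gamma$ vertex}

We take the interaction used in Ref.~\cite{Billur},
\begin{equation}
{\cal L}_{t\bar t\gamma}=-eQ_t\,\bar t\,\Gamma^\mu t\,A_\mu,\qquad
\Gamma^\mu=\gamma^\mu+\frac{i}{2m_t}(\hat a_V+i\hat a_A\gamma_5)
\sigma^{\mu\nu}k_\nu ,
\label{vertex}
\end{equation}
where $k$ is the incoming photon momentum and both couplings are real. We write
$|\hat a|^2=\hat a_V^2+\hat a_A^2$. The electric dipole moment that follows
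from Eq.~(\ref{vertex}) has magnitude $|d_t|=eQ_t|\hat a_A|/2m_t$. The
$t\bar tg$ and $tbW$ vertices keep their SM form. We treat the photon as real
\cite{Budnev} and the top quarks as narrow, with $m_t=173$ GeV.

\subsection{Helicity amplitudes}

We treat $\gamma g$ and $\gamma\gamma$ collisions together. In the pair rest
frame, boson 1 moves along $+z$ and boson 2 along $-z$. In units
$\sqrt{\hat s}/2=1$, the top mass is $m=\sqrt{1-\beta^2}$ and the top momentum
is $\bm p$, with
\begin{equation}
\bm p=(q,0,w)=\beta(\sin\theta,0,\cos\theta),\qquad D\equiv1-w^2=m^2+q^2 .
\end{equation}
We use the Dirac representation $\gamma^0=\rho_3$,
$\bm\gamma=i\rho_2\bm\sigma$, $\gamma_5=\rho_1$, where $\rho_a$ and $\sigma_a$
are two commuting sets of Pauli matrices.

Boson $i$, of helicity $\lambda_i$, has polarization vector
$(1,ij_i,0)/\sqrt2$, with $j_1=\lambda_1$ and $j_2=-\lambda_2$. With
$\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, its vertex is
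\begin{equation}
V_i\equiv-\gamma^0\epsilon_{i\mu}\Gamma^\mu=\sqrt2\,\sigma_{j_i}B_i,\qquad
B_i=\rho_1+\zeta_iK_{\lambda_i},\qquad K_\lambda=i\rho_2+\lambda\rho_3 .
\end{equation}
Here $\zeta_i=(\hat a_V+i\lambda_i\hat a_A)/2m$ for a photon and $\zeta_i=0$ for
a gluon. The two diagrams have the same color factor, and their propagator
denominators are $-2(1\mp w)$. Up to a constant, their sum is $u^\dagger Xv/D$,
where $H=q\rho_1\sigma_x+m\rho_3$ and
\begin{equation}
2X=(1+w)V_1HV_2+(1-w)V_2HV_1
-D\,(V_1\rho_1\sigma_zV_2-V_2\rho_1\sigma_zV_1).
\end{equation}

Put $\lambda=\lambda_1$, $\Sigma=\zeta_1+\zeta_2$, $\Delta=\zeta_1-\zeta_2$ and
$\Pi=\zeta_1\zeta_2$. The products of $\rho$ matrices follow from
\begin{equation}
K_\lambda^2=0,\quad K_\lambda\rho_1=-\rho_1K_\lambda=\lambda K_\lambda,\quad
K_\lambda\rho_3=\lambda-\rho_1,\quad K_\lambda K_{-\lambda}=2\lambda\rho_1-2,
\end{equation}
together with $\rho_3K_\lambda=\lambda+\rho_1$. For equal helicities
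($J_z=0$) and opposite helicities ($|J_z|=2$) they give
\begin{align}
X_0&=m(-\rho_3+\lambda\Sigma\rho_1+2\lambda\Pi K_\lambda)(1+\lambda w\sigma_z)
-m\Delta(w+\lambda\sigma_z)+\lambda D(\rho_1+\Sigma K_\lambda),\\
X_2&=q(\sigma_x+i\lambda\sigma_y)
\left[\rho_1+i\Sigma\rho_2+\lambda\Delta\rho_3+2\Pi(\rho_1-\lambda w)\right].
\end{align}

Let $P=\bm\sigma\cdot\bm p$. The spinors are $u=((1+m)\xi,\,P\xi)$ and
$v=(-P\eta,\,(1+m)\eta)$, each divided by $\sqrt{2(1+m)}$. We can then write
$u^\dagger Xv=\xi^\dagger A\eta$, where $A$ is obtained from $X$ by the rules
\begin{equation}
\begin{gathered}
1\to0,\qquad \rho_1\to m,\qquad i\rho_2\to1,\qquad \rho_3\to-P,\qquad
\bm\sigma\cdot\bm a\to i\bm\sigma\cdot(\bm p\times\bm a),\\
\rho_1\bm\sigma\cdot\bm a\to\bm\sigma\cdot\bm a_1,\qquad
i\rho_2\bm\sigma\cdot\bm a\to\bm\sigma\cdot\bm a_2,\qquad
\rho_3\bm\sigma\cdot\bm a\to-\bm p\cdot\bm a .
\end{gathered}
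\end{equation}
Here $\bm a_1=m\bm a_\parallel+\bm a_\perp$ and
$\bm a_2=\bm a_\parallel+m\bm a_\perp$, with components taken relative to
$\bm p$. The coordinate unit vectors $\bm x,\bm y,\bm z$ satisfy
$D\bm p-mw\bm z_1=\bm p-w\bm z_2=q\bm x_2$ and
$\bm x_1+w\,\bm p\times\bm y=m\bm x_2$. Splitting $A=S+\bm\sigma\cdot\bm T$ into
spin-singlet and spin-triplet parts, we find
\begin{equation}
\begin{aligned}
S_0&=\lambda\left[m+\Sigma(m^2+D)+2m\Pi D\right],\\
\bm T_0&=m\bm p-q(\Sigma+2m\Pi)\bm x_2+i\lambda mq\Delta\,\bm y,\\
S_2&=-\lambda q^2\Delta,\\
\bm T_2&=q\left[\bm x_1+(\Sigma+2m\Pi)\bm x_2
+i\lambda(1+m\Sigma+2\Pi D)\bm y\right].
\end{aligned}
\label{amps}
\end{equation}
The vectors $\bm p$, $\bm x_1$ and $\bm x_2$ are orthogonal to $\bm y$, and
\begin{equation}
\bm x_1^2=1-q^2,\quad \bm x_2^2=D,\quad \bm x_1\cdot\bm x_2=m,\quad
\bm p\cdot\bm x_1=mq,\quad \bm p\cdot\bm x_2=q .
\label{dots}
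\end{equation}
The rate is proportional to $U/D^2$, with $U=\sum(|S|^2+|\bm T|^2)$. Sums of
this kind run over the two helicities of boson 2. The SM value of $U$ is
\begin{equation}
U_0=2D-m^4-q^4 .
\end{equation}

$i)$ For $\gamma g\to t\bar t$ we have $\Sigma=\Delta=\zeta_1$ and $\Pi=0$.
Equations (\ref{amps}) and (\ref{dots}) give, exactly in the couplings,
\begin{align}
U&=U_0+2D\,\hat a_V+\frac{D^2}{m^2}|\hat a|^2,\label{U}\\
\sum|S|^2&=m^2+(m^2+D)\hat a_V+\frac{m^4+D^2}{2m^2}|\hat a|^2,\label{US}\\
\sum{\rm Im}(S^*\bm T\cdot\bm p)&=-\frac{\hat a_A}{2}
\left[q^2+\beta^2(m^2+D)-q^4\right]=-\frac{\hat a_A}{2}(U_0-m^2D).\label{UA}
\end{align}
None of these depends on $\lambda$, so they hold for any longitudinal
polarization of the electron beam.

$ii)$ For $\gamma\gamma\to t\bar t$, with one coupling at a time and omitting
quartic terms,
\begin{equation}
U=U_0+4D\hat a_V+\Big(\frac{4D^2}{m^2}+D\Big)\hat a_V^2
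+\Big(\frac{4D^2}{m^2}-2D\Big)\hat a_V^3
+\Big(\frac{4D^2}{m^2}-D\Big)\hat a_A^2 .
\label{Ugg}
\end{equation}
This provides a check of Eq.~(\ref{amps}). Let $\sigma^{(k)}$ and
$\sigma^{(A)}$ be the coefficients of $\hat a_V^k$ and $\hat a_A^2$ in the
cross-section. For any photon fluxes, Eq.~(\ref{Ugg}) requires
\begin{equation}
\sigma^{(A)}=\sigma^{(2)}-\tfrac12\sigma^{(1)},\qquad
\sigma^{(3)}=\sigma^{(2)}-\tfrac34\sigma^{(1)} .
\label{sumrules}
\end{equation}
The CalcHEP results of Ref.~\cite{Billur} at 10 TeV are
\begin{equation}
(\sigma^{(0)},\dots,\sigma^{(4)})=(2.25,\,5.96,\,17.12,\,12.63,\,9.28)\ {\rm fb},
\qquad \sigma^{(A)}=14.14\ {\rm fb}.
\label{poly}
\end{equation}
Equation (\ref{sumrules}) predicts $\sigma^{(A)}=14.14$ fb and
$\sigma^{(3)}=12.65$ fb. At 7.07 TeV it predicts $9.39$ and $8.29$ fb, against
the published $9.37$ and $8.29$ fb. These relations would change if the
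couplings were rescaled, so the agreement also confirms that our normalization
is that of Eq.~(\ref{old}).

\subsection{Spin observables}

For top and antitop spin directions $\bm s$ and $\bar{\bm s}$, the squared
amplitude is proportional to
$\frac12{\rm Tr}[(1+\bm s\cdot\bm\sigma)A(1-\bar{\bm s}\cdot\bm\sigma)A^\dagger]$.
The coefficient of $s_i\bar s_j$ is
\begin{equation}
C_{ij}=\sum\left[(|\bm T|^2-|S|^2)\delta_{ij}-2\,{\rm Re}(T_iT_j^*)
-2\epsilon_{ijk}\,{\rm Im}(S^*T_k)\right].
\end{equation}
Let $\bm n$ and $\bar{\bm n}$ be the directions of the spin analyzers in the
$t$ and $\bar t$ rest frames, reached by pure boosts from the pair frame. The
decay distribution follows from $\bm s\to\kappa_t\bm n$ and
$\bar{\bm s}\to-\kappa_{\bar t}\bar{\bm n}$. The analyzing power is 1 for a
charged lepton. For a hadronic decay it is $0.64$ if one uses Tweedie's
weighted sum of the two light-jet directions \cite{Tweedie}. Thus
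$\kappa\equiv\kappa_t\kappa_{\bar t}=0.64$ for semileptonic events. Averaging
over the decay angles gives
\begin{equation}
U\langle\bm n\cdot\bar{\bm n}\rangle=\frac{\kappa}{9}\Big(4\sum|S|^2-U\Big),
\qquad
U\langle\hat{\bm p}\cdot(\bm n\times\bar{\bm n})\rangle
=\frac{4\kappa}{9}\sum{\rm Im}(S^*\bm T\cdot\hat{\bm p}).
\label{moments}
\end{equation}

We next integrate over $-\beta\le w\le\beta$. Define
\begin{equation}
L=\int\frac{dw}{D}=\ln\frac{1+\beta}{1-\beta},\qquad
\Phi=\int\frac{U_0\,dw}{D^2}=(3-\beta^4)L-2\beta(2-\beta^2),
\end{equation}
and, with $\tau=2\beta/L$,
\begin{equation}
g=\frac L\Phi,\qquad
f=\frac1\Phi\int\frac{m^2dw}{D^2}=g\,\frac{\tau+m^2}{2},\qquad
h=\frac1\Phi\int\frac{dw}{m^2}=g\,\frac{\tau}{m^2}.
\label{fgh}
\end{equation}
In units of the SM rate at the same $\hat s$, the $\gamma g$ rate is
$1+2g\hat a_V+h|\hat a|^2$. Its singlet part is
$f+(f+g)\hat a_V+\frac12(f+h)|\hat a|^2$.

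To each event we assign the two numbers
\begin{equation}
O_A=\hat{\bm p}\cdot(\bm n\times\bar{\bm n}),\qquad
O_V=\bm n\cdot\bar{\bm n}-\frac{\kappa}{9}\left[4f(\beta)-1\right],
\end{equation}
where $\beta$ is computed from the pair mass of that event. Both are unchanged
when the labels $t$ and $\bar t$ are exchanged, so no charge identification is
needed. Let $Z_A$ and $Z_V$ be their sums over a mass bin that contains $N$
events in the SM. Equations (\ref{U})--(\ref{UA}) and (\ref{moments}) give the
expectation values
\begin{equation}
E[Z_A]=-\frac29\,\kappa N\,\bar c\,\hat a_A,\qquad
E[Z_V]=\frac49\,\kappa N\left(\bar b_1\hat a_V+\bar b_2|\hat a|^2\right).
\label{means}
\end{equation}
A bar denotes the average over the SM mass spectrum in the bin, and
\begin{equation}
c=\frac{1-m^2g}{\beta},\qquad b_1=f+g-2fg,\qquad b_2=\frac{f+h}{2}-fh .
\end{equation}
Both means vanish in the SM whatever the luminosity, photon flux and gluon
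density. Moreover, $E[Z_A]$ is exactly linear in $\hat a_A$ and independent of
$\hat a_V$.

A product of two expressions bilinear in $\bm n$ and $\bar{\bm n}$ is even in
each vector. Its average is therefore the isotropic one. In the SM this gives
\begin{equation}
\langle O_A^2\rangle=\frac29,\qquad \langle O_V^2\rangle\le\frac13,\qquad
\langle O_AO_V\rangle=0 .
\label{vars}
\end{equation}

\section{Projections for the top-quark dipole moments}

\subsection{Bounds valid for any incoming spectrum}

We use two bins: $\frac14\le\beta^2\le\frac12$ (bin 1) and
$\frac12<\beta^2\le\frac78$ (bin 2). Their edges lie at pair masses of about
400, 490 and 980 GeV. The result therefore does not rely on the effective
vertex above 1 TeV. We first show that throughout both bins
\begin{equation}
\frac12\le g\le\frac34,\qquad c\ge\frac{\sqrt3}{2},\qquad b_1\ge\frac7{16},
\qquad 0<b_2<0.95,
\label{bounds}
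\end{equation}
and that $b_2<0.31$ in bin 1.

Put $x=\beta^2$. The inequality $U_0\le2D$ gives $g\ge\frac12$. Since
$2k+1\le3^k$, we have $1/\tau=\sum_{k\ge0}x^k/(2k+1)\ge1/(1-x/3)$. Hence
$\tau\le1-x/3$, and for $x\ge\frac14$,
\begin{equation}
\frac1g=3-x^2-(2-x)\tau\ge\frac43+\frac{(4x-1)(1-x)}{3}\ge\frac43 .
\end{equation}
It follows that $c\ge(1+3\beta^2)/4\beta\ge\sqrt3/2$. It also follows that
$f\le\frac34(1-\frac23x)\le\frac58$, and so
\begin{equation}
b_1=\frac12-2\Big(f-\frac12\Big)\Big(g-\frac12\Big)
\ge\frac12-2\cdot\frac18\cdot\frac14=\frac7{16}.
\end{equation}

For $b_2$ we write $b_2=\frac14+(h-\frac12)(\frac12-f)$. The series
$m^2/\tau=1-\sum_{k\ge1}2x^k/(4k^2-1)$ shows that $h/g$ increases with $x$,
starting from 1. In particular $h\ge\frac12$. The ratio $f/g$ decreases with
$x$, because $\tau$ and $m^2$ do.

If $f\ge\frac12$, the bound on $f$ forces $x\le\frac12$. Then $h\le\frac54$ and
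$\frac5{32}\le b_2\le\frac14$. If $f<\frac12$, let $h_0$ and $f_0$ be the values
of $h/g$ and $f/g$ at the upper edge of the bin. Maximizing over $g$ gives
\begin{equation}
\frac14\le b_2\le\frac14+\Big(h_0g-\frac12\Big)\Big(\frac12-f_0g\Big)
\le\frac14+\frac{(h_0-f_0)^2}{16h_0f_0}.
\end{equation}
At $x=\frac12$, $(h_0,f_0)=(1.605,\,0.651)$ and the right side is $0.304$. At
$x=\frac78$, $(h_0,f_0)=(4.402,\,0.3376)$ and it is $0.945$. This proves
Eq.~(\ref{bounds}) and the sharper bound in bin 1.

As in Ref.~\cite{Billur}, we build $\chi^2$ by dividing each squared expected
deviation by its SM variance. The $95\%$ C.L. interval of a coupling is its
range over the region $\chi^2\le3.84$. For Poisson-distributed events, the
variance of a sum $Z$ in bin $i$ is $N_i\langle O^2\rangle$, and the four sums
are uncorrelated. Equations (\ref{means}), (\ref{vars}) and (\ref{bounds}) give
\begin{equation}
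\chi^2\ge\kappa^2\sum_{i=1,2}N_i\left[\frac{\hat a_A^2}{6}
+\frac{16}{27}\left(\bar b_{1,i}\,\hat a_V+\bar b_{2,i}\,|\hat a|^2\right)^2\right].
\label{chi}
\end{equation}
This leads to our main result.

{\it Suppose that $N_1+N_2\ge N$, and put $\nu=\kappa\sqrt N$. For any photon and
gluon spectra and any $\hat a_V$, the condition $\chi^2\le3.84$ implies}
\begin{equation}
|\hat a_A|\le\frac{4.8}{\nu}.
\label{mainA}
\end{equation}
{\it If also $N_1\ge N/4$ and $\nu\ge200$, then within the range
$|\hat a_V|\le1$, and for any $\hat a_A$, it implies}
\begin{equation}
-\frac{6.6}{\nu}\le\hat a_V\le\frac{5.9}{\nu}.
\label{mainV}
\end{equation}
The range $|\hat a_V|\le1$ contains everything allowed by the LHC data in
Table~\ref{tab:old}.

Equation (\ref{mainA}) follows from the first term of Eq.~(\ref{chi}), since
$6\times3.84=4.8^2$. For Eq.~(\ref{mainV}), we merge the two bins with the
Cauchy--Schwarz inequality and divide by $\bar b_1\ge7/16$. We also keep the
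constraint from bin 1 alone. With $r$ and $r_1$ the corresponding ratios
$\bar b_2/\bar b_1$, we obtain
\begin{align}
\left|\hat a_V+r|\hat a|^2\right|&\le5.82/\nu, &0<r&<2.18,\label{both}\\
\left|\hat a_V+r_1|\hat a|^2\right|&\le11.64/\nu, &0<r_1&<0.71.\label{low}
\end{align}
Equation (\ref{both}) gives the upper limit at once. Now let $\hat a_V=-a$ with
$0<a\le1$. Using Eq.~(\ref{mainA}) and $\nu\ge200$, the two constraints become
\begin{equation}
a(1-2.18a)\le6.08/\nu\le0.0304,\qquad a(1-0.71a)\le0.059 .
\end{equation}
The second gives $a\le0.059/0.29<0.21$, which excludes a distant solution. The
function $a(1-2.18a)$ increases on $[0,0.21]$ and exceeds $0.0304$ at
$a=0.033$. Thus $a<0.033$, and the first inequality gives
$a\le6.08/(0.928\,\nu)<6.6/\nu$. This completes the proof.

\subsection{Sensitivity at the FCC-he}

Only the number of events remains to be specified. We use the following inputs.

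$i)$ The luminosity is ${\cal L}=1000\ {\rm fb}^{-1}$, the semileptonic
branching fraction is $0.286$, and each of the two $b$ jets is tagged with
efficiency $0.8$. These are the values of Ref.~\cite{Billur}.

$ii)$ The photoproduction cross-section at $\sqrt{s_0}=3.46$ TeV has the
published value $1.14$ pb \cite{FCC,xsec}.

$iii)$ We assume that at this energy at least $2/3$ of the pairs fall in the two
bins, and at least a quarter of those in bin 1. To motivate this, take a
$\gamma g$ luminosity per unit $\ln\hat s$ proportional to $\hat s^{-n}$. The
events are then distributed as $m^{2n}\Phi\,dm^2$. The fractions in bins 1 and
2 are $(0.33,\,0.44)$ for $n=1$ and $(0.40,\,0.28)$ for $n=2$. The rise of the
cross-section from $0.05$ pb at 1.3 TeV \cite{xsec} to $1.14$ pb corresponds
to $n\simeq1.6$.

$iv)$ For the two higher energies we assume that the gluon momentum density
$G(x_g)$, at the scale $m_t$, falls at least as fast as $x_g^{-1/2}$ for
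$x_g>10^{-3}$. The mass spectrum is
\begin{equation}
\frac{d\sigma}{d\ln\hat s}=\hat\sigma(\hat s)\int dy\,f_\gamma(y)\,
G\Big(\frac{\hat s}{ys}\Big),
\end{equation}
and the photon spectrum $f_\gamma(y)$ does not decrease with the beam energy.
The yield in each bin therefore grows at least by the factor $\sqrt{s/s_0}$.
We use only this minimal growth.

These inputs give $N=1.39\times10^5\sqrt{s/s_0}$. Table~\ref{tab:new} lists the
limits that follow from Eqs.~(\ref{mainA}) and (\ref{mainV}). At 10 TeV,
\begin{equation}
-0.0163<\hat a_V<0.0146,\qquad |\hat a_A|<0.0119\qquad(95\%\ {\rm C.L.}),
\label{result}
\end{equation}
which corresponds to $|d_t|<4.6\times10^{-19}\,e\,$cm. Different decay channels
add in $\nu^2$. Including dileptonic and fully hadronic events replaces
$0.286\times0.64^2$ by $(0.213+0.674\times0.64^2)^2$ and raises $\nu$ by a
factor $1.43$. We list this case separately because those channels are harder
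to reconstruct.

Compared with Eq.~(\ref{old}), the limit on $\hat a_A$ in Eq.~(\ref{result}) is
10 times stronger. It also improves as ${\cal L}^{-1/2}$ instead of
${\cal L}^{-1/4}$. The interval for $\hat a_V$ is about 17 times shorter, and
$2.4$ times shorter than the part of Eq.~(\ref{old}) that surrounds the SM point
(see Sec.~III\,C). A normalization error $\delta_{sys}$ cannot shift either
observable away from zero. It only rescales the limits by about
$\delta_{sys}/2$.

Equation (\ref{old}) assumes $\delta_{sys}=0$ and one coupling at a time. Under
those assumptions we may add the event count to $\chi^2$, which imposes
$|2\bar g\hat a_V+\bar h\hat a_V^2|\le1.96/\sqrt N$. We already know that
$\bar g\ge\frac12$, $\bar h\le4.41\bar g$ and $|\hat a_V|\le0.033$. Hence
$|\hat a_V|\le2.12/\sqrt N$, which is $0.0034$ at 10 TeV.

The limits of Ref.~\cite{BL22} include detector effects and ours do not, so
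that comparison is less direct. The margin for $\hat a_A$ is wide, however. By
Eq.~(\ref{mainA}), about 150 semileptonic events suffice to match their limit.
About 3700 events, less than $1\%$ of the 10 TeV sample, suffice to match
Eq.~(\ref{old}).

\subsection{The exclusive process $e^-p\to e^-t\bar tp$}

The opening angle also improves Eq.~(\ref{old}) with no change of data set. At
10 TeV the exclusive sample has $N\simeq412$ semileptonic events. Set
$\hat a_A=\delta_{sys}=0$, and let $R=\sigma/\sigma^{(0)}$ be the convex
polynomial in $\hat a_V$ defined by Eq.~(\ref{poly}). The rate condition
$N(R-1)^2\le3.84$ selects two intervals, $[-0.486,-0.400]$ and
$[-0.041,0.033]$. Equation (\ref{old}) quotes their outer ends. We now exclude
the first interval.

In this subsection bars denote averages over the whole $\gamma\gamma$ spectrum.
Equations (\ref{Ugg}) and (\ref{poly}) give
\begin{equation}
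\bar g=\frac{\sigma^{(1)}}{4\sigma^{(0)}}=0.662,\qquad
\bar h=\frac{\sigma^{(2)}+\sigma^{(A)}}{8\sigma^{(0)}}=1.737 .
\end{equation}
The Cauchy--Schwarz inequality applied to the integrals in Eq.~(\ref{fgh})
gives $\bar f\ge\bar g^2/\bar h\ge0.252$. Put $\omega=1+\hat a_V$. By
Eq.~(\ref{amps}), $S_2=0$ and $\lambda S_0=m\omega+(\omega^2-1)D/2m$. The
singlet rate in units of $\sigma^{(0)}$ is therefore
\begin{equation}
F=\omega^2\Big(\bar f-\frac{\bar g^2}{\bar h}\Big)
+\bar h\Big(\frac{\omega^2-1}{2}+\frac{\bar g}{\bar h}\,\omega\Big)^2 .
\end{equation}
On the first interval $0.513\le\omega\le0.601$. The last bracket then lies
between $-0.173$ and $-0.090$, and $R>0.9>\omega^2$. It follows that
$R\bar f-F\ge0.252R-0.052>0$.

We use $O_V$ with the constant $\bar f$ in place of $f(\beta)$. Its sum has
expectation value $\frac49\kappa N(F-R\bar f)$ and is uncorrelated with the
event count in the SM. Hence
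\begin{equation}
\chi^2\ge411\,(R-1)^2+99.9\,(0.252R-0.052)^2>3.9,
\end{equation}
where the last step is a minimization over $R$. The first interval is excluded
even for the least favorable $\bar f$. At most $-0.041<\hat a_V<0.033$ remains.

\section{Conclusions}

We have derived the exact tree-level dependence of two $t\bar t$ spin
correlations in photon-gluon fusion on the top-quark electromagnetic dipole
couplings. Both observables average to zero in the SM at each pair mass, and
their sensitivity obeys Eqs.~(\ref{mainA}) and (\ref{mainV}) for any incoming
spectrum. With the inputs of Sec.~III\,B, the FCC-he reaches
$-0.017<\hat a_V<0.015$ and $|\hat a_A|<0.012$ at 10 TeV. To our knowledge
these are the strongest projections for an electron-proton collider. Even the
60 GeV baseline improves on the earlier results for a 500 GeV beam. The limits
remain weaker than the best projections for $e^+e^-$ colliders \cite{ee}, where
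photon and $Z$ exchange enter together. They are also weaker than the indirect
bound from the electron electric dipole moment \cite{EDM}, which assumes no
cancellation among operators.

Our limits are statistical. Backgrounds, resolved photons, angular acceptance
and resolution require a detector study, and at 10 TeV any bias in
$\langle O_A\rangle$ or $\langle O_V\rangle$ must be known to better than about
$7\times10^{-4}$. For unpolarized beams, parity prevents QCD and QED corrections
to the production from generating $\langle O_A\rangle$. The observable $O_V$
has no such protection, so a measurement must use $f(\beta)$ computed beyond
leading order. The interval for $\hat a_V$ then refers to the departure from
that prediction. Gluonic dipole moments would enter Eq.~(\ref{amps}) through
$\zeta_2$ and must be constrained separately in $pp$ collisions.

\begin{table}[!ht]
\caption{Statistical sensitivity at $95\%$ C.L. from spin correlations in
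$e^-p\to e^-t\bar tX$ with ${\cal L}=1000\ {\rm fb}^{-1}$. Both couplings are
free and the total rate is not used. The rows at 3.46 TeV do not depend on
input $iv)$.}
\label{tab:new}
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Decays & $\sqrt s$ (TeV) & $\nu$ & $\hat a_V$ & $|\hat a_A|$\\
\hline
Semileptonic & 3.46 & 238 & $[-0.0278,\,0.0248]$ & 0.0202\\
             & 7.07 & 340 & $[-0.0195,\,0.0174]$ & 0.0142\\
             & 10   & 405 & $[-0.0163,\,0.0146]$ & 0.0119\\
\hline
All without $\tau$ leptons & 3.46 & 340 & $[-0.0195,\,0.0174]$ & 0.0142\\
             & 7.07 & 487 & $[-0.0136,\,0.0122]$ & 0.0099\\
             & 10   & 579 & $[-0.0114,\,0.0102]$ & 0.0083\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}

\bibitem{FCC} A. Abada {\it et al.} (FCC Collaboration),
Eur. Phys. J. C {\bf 79}, 474 (2019).

\bibitem{Billur} A. A. Billur, M. K\"oksal, A. Guti\'errez-Rodr\'{\i}guez and
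M. A. Hern\'andez-Ru\'{\i}z, arXiv:1811.10462.

\bibitem{SMmoment} W. Bernreuther {\it et al.},
Phys. Rev. Lett. {\bf 95}, 261802 (2005).

\bibitem{single1} {\it FCC-he sensitivity estimates on the anomalous
electromagnetic dipole moments of the top-quark}, arXiv:1812.08971.

\bibitem{single2} M. K\"oksal, A. A. Billur, A. Guti\'errez-Rodr\'{\i}guez and
M. A. Hern\'andez-Ru\'{\i}z, Int. J. Mod. Phys. A {\bf 35}, 2050178 (2020),
arXiv:1905.02564.

\bibitem{BL13} A. O. Bouzas and F. Larios, Phys. Rev. D {\bf 88}, 094007 (2013).

\bibitem{BL22} A. O. Bouzas and F. Larios, Phys. Rev. D {\bf 105}, 115002 (2022),
arXiv:2111.04723. The limits quoted are Eqs.~(11) and (14) of their summary,
arXiv:2303.10286.

\bibitem{Koksal} M. K\"oksal, arXiv:1906.09287.

\bibitem{CMStta} CMS Collaboration, JHEP {\bf 05} (2022) 091.

\bibitem{BB} W. Bernreuther and A. Brandenburg,
Phys. Rev. D {\bf 49}, 4481 (1994).

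\bibitem{HNW} P. Haberl, O. Nachtmann and A. Wilch,
Phys. Rev. D {\bf 53}, 4875 (1996).

\bibitem{BS} W. Bernreuther and Z.-G. Si, Phys. Lett. B {\bf 725}, 115 (2013);
W. Bernreuther, D. Heisler and Z.-G. Si, JHEP {\bf 12} (2015) 026.

\bibitem{CMSspin} CMS Collaboration, Phys. Rev. D {\bf 100}, 072002 (2019).

\bibitem{Choi} S. Y. Choi and K. Hagiwara, Phys. Lett. B {\bf 359}, 369 (1995);
P. Poulose and S. D. Rindani, Phys. Rev. D {\bf 57}, 5444 (1998).

\bibitem{Lamba} P. Lamba, F. Maltoni, O. Miniati and E. Vryonidou,
arXiv:2607.25029.

\bibitem{EIC} W. Qi, Z. Guo and B.-W. Xiao, arXiv:2506.12889;
M. Fucilla, Y. Hatta and B.-W. Xiao, arXiv:2604.11697.

\bibitem{Budnev} V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo,
Phys. Rep. {\bf 15}, 181 (1975).

\bibitem{Tweedie} B. Tweedie, Phys. Rev. D {\bf 90}, 094010 (2014),
arXiv:1401.3021.

\bibitem{xsec} Both cross-sections are quoted in {\it Collinear approach for top
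quark production at $ep$ colliders}, arXiv:2109.09583.

\bibitem{ee} W. Bernreuther {\it et al.}, arXiv:1710.06737;
G. Durieux, M. Perell\'o, M. Vos and C. Zhang, JHEP {\bf 10} (2018) 168.

\bibitem{EDM} V. Cirigliano, W. Dekens, J. de Vries and E. Mereghetti,
Phys. Rev. D {\bf 94}, 016002 (2016).

\end{thebibliography}

\end{document}
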